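\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title{Short Proofs for the Balanced Excited\\ Random Walk in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the bounds of Angel, Holmes and Ram\'irez on the range of the planar balanced excited random walk, in a stronger form, by putting two explicit functions into one martingale identity. We also shorten the proof of their recurrence dichotomy. A separate argument shows that the range has growth exponent $1$.
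\end{abstract}

\section{Introduction and main results}

The balanced excited random walk (BERW) is the nearest neighbour process $Z_t=(X_t,Y_t)$ on $\Z^2$, started at the origin, that moves vertically when it stands on a site for the first time, and horizontally otherwise. The sign of each step is given by a fresh fair coin. Its range is $\cR_n=\{Z_0,\dots,Z_n\}$, and we put $R_n=\#\cR_n$.

Benjamini, Kozma and Schapira \cite{BKS} defined walks of this kind in every dimension $d=d_1+d_2$, with $d_1$ coordinates used at first visits and $d_2$ at later ones, and showed transience for $4=2+2$. Transience for $3=1+2$ is due to Peres, Schapira and Sousi \cite{PSS}, and for $3=2+1$ to Peres and Qin \cite{PQ}. Recurrence of the planar walk remains a conjecture. Angel, Holmes and Ram\'irez \cite{AHR} proved two theorems about it. The first is a dichotomy.

\begin{theorem}[\cite{AHR}]\label{thm:dichotomy}
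Almost surely, the BERW visits either every site infinitely often or every site finitely often.
\end{theorem}

The second, which is their main result, states that
\begin{equation}\label{eq:AHR}
\P\Big(R_n>\frac{na_n}{\sqrt{\log\log n}}\Big)\to0
\quad\text{and}\quad
\P\Big(R_n\ge\frac{n^{4/7}}{\log^2n}\Big)\to1
\end{equation}
whenever $a_n\to\infty$. Our chief aim is a simple proof of \eqref{eq:AHR}. We obtain the following, in which (i) gives the first limit by Markov's inequality and (ii) gives the second. Throughout, $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{thm:range}
The range of the BERW satisfies
\begin{itemize}
\item[\emph{(i)}] $\E R_n\le Cn/\log n$ for all $n\ge2$;
\item[\emph{(ii)}] almost surely, $R_n\ge n^{2/3}/\log^2n$ for all large $n$.
\end{itemize}
\end{theorem}

The process $X+Y$ is a simple random walk, and Doob's inequality gives $\E\max_{t\le n}Y_t^2\le4\E R_n=o(n)$. Donsker's theorem therefore yields the scaling limit found in \cite{AHR}.

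\begin{corollary}
On each compact time interval, $(n^{-1/2}Z_{\lfloor nt\rfloor})_t$ converges weakly to $(B_t,0)_t$, where $B$ is a standard Brownian motion.
\end{corollary}

In \cite{AHR} the upper bound comes from covering time by dyadic intervals on which the horizontal walk is slow. (That argument also handles more general timing rules, which are not considered here.) The lower bound there combines the Abelian property with large deviation estimates that are uniform over the possible entry points to a horizontal line. We need none of these tools for Theorem \ref{thm:range}. Both parts follow from computing the drift of $\sum_{z\in\cR_t}f(Z_t-z)$.

The closest precedent is the work of Qin \cite{Qin}. He used this functional, with $f$ the potential kernel of simple random walk, for walks whose total excitation at each site is bounded. Collecting the first departures into a symmetric quadratic form, and bounding that form by Parseval's identity, appear in his paper. The BERW falls outside his hypotheses, since none of its steps is a planar simple random walk step. What is new in our proof is the choice of $f$. For (i) it is a logarithm stretched horizontally by a factor of order $\log n$, and for (ii) it is constant off a single line.

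The paper \cite{AHR} asks whether $\log R_n/\log n$ has a limit, and reports a rough numerical value of $0.78$. It also asks for a lower bound with exponent above $4/7$, which (ii) provides, and for an upper bound with exponent below $1$. The next theorem shows that the limit exists and that no such upper bound holds. It plays no part in the proofs of the results above.

\begin{theorem}\label{thm:exponent}
For $n\ge3$ and $1\le r\le n$ we have $\P(R_n\le r)\le Cr\log^3n/n$. Consequently $\E R_n\ge cn/\log^3n$, and $\log R_n/\log n\to1$ almost surely.
\end{theorem}

\begin{open}
Find the order of $\E R_n$, which lies between $n/\log^3n$ and $n/\log n$.
\end{open}

\subsection*{Organisation}
Section \ref{sec:identity} contains the martingale identity. Theorem \ref{thm:dichotomy} is proved in Section \ref{sec:dichotomy}, which can be read on its own. Parts (i) and (ii) of Theorem \ref{thm:range} are proved in Sections \ref{sec:upper} and \ref{sec:twothirds}, and Theorem \ref{thm:exponent} in Section \ref{sec:exponent}.

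\section{A martingale identity}\label{sec:identity}

\emph{Level} $y$ is the line $\Z\times\{y\}$. A time $t$ is called \emph{horizontal} or \emph{vertical} according to the direction of $Z_{t+1}-Z_t$, which is determined by $Z_0,\dots,Z_t$. Each site of $\cR_{t-1}$ is occupied at exactly one vertical time before $t$. For $f:\Z^2\to\R$, $j\in\{1,2\}$ and finite $A\subset\Z^2$, let
\[
\Delta_jf(z)=\frac{f(z+e_j)+f(z-e_j)}2-f(z),
\qquad
Q_f(A)=\sum_{z,w\in A}\Delta_2f(z-w).
\]
The following is the analogue for the BERW of the computation in \cite[Section 3.1]{Qin}.

\begin{lemma}\label{lem:identity}
Suppose that $f(-z)=f(z)$ and $f(0)=0$, and let $\tau\ge1$ be a bounded stopping time. Then
\begin{equation}\label{eq:identity}
\begin{split}
\E\sum_{z\in\cR_\tau}f(Z_\tau-z)
={}&\E\sum_{\substack{t<\tau\\ t\text{ horizontal}}}\ \sum_{z\in\cR_t}\Delta_1f(Z_t-z)\\
&+\tfrac12\,\E\big[Q_f(\cR_{\tau-1})+f(e_2)R_{\tau-1}\big].
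\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_t=\sum_{z\in\cR_t}f(Z_t-z)$. Since $f(0)=0$, we have $\Phi_0=0$ and $\Phi_{t+1}=\sum_{z\in\cR_t}f(Z_{t+1}-z)$. Given the past, $\Phi_{t+1}-\Phi_t$ therefore has mean $\sum_{z\in\cR_t}\Delta_jf(Z_t-z)$, with $j=1$ at horizontal times and $j=2$ at vertical times. By optional stopping, $\E\Phi_\tau$ is the expected sum of these means over $t<\tau$.

List $\cR_{\tau-1}$ in order of discovery as $z_1,\dots,z_m$. As $\Delta_2f$ is even, the vertical times contribute
\[
\sum_{1\le k\le l\le m}\Delta_2f(z_l-z_k)=\tfrac12\big[Q_f(\cR_{\tau-1})+m\Delta_2f(0)\big].
\]
Finally, $\Delta_2f(0)=f(e_2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:dichotomy}

The comparison with a stationary system and the final flux argument are taken from \cite{AHR}. We replace their particles in continuous time by a monotone recursion, in the spirit of the least action principle for sandpiles \cite{FLP}, and their count of excursions by a concavity argument.

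Give each site an independent stack of independent instructions. The first points to a uniform vertical neighbour, and the others to uniform horizontal neighbours. The BERW follows the $k$th instruction at its $k$th departure from the site. Almost surely every stack points both left and right infinitely often. For $0\le k\le\infty$, let $N_{w,z}(k)$ count the instructions pointing to $z$ among the first $k$ at $w$.

Fix a level $i$. Put $u_k=1$ on level $i$ for all $k$, and for $z$ above level $i$ put $u_0(z)=0$ and $u_{k+1}(z)=\sum_{w\sim z}N_{w,z}(u_k(w))$. The functions $u_k$ increase to a limit $u$, and
\begin{equation}\label{eq:fixed}
u(z)=\sum_{w\sim z}N_{w,z}(u(w))\qquad\text{for $z$ above level $i$.}
\end{equation}

\begin{lemma}\label{lem:infinite}
Almost surely, $u=\infty$ everywhere above level $i$.
\end{lemma}

\begin{proof}
We may take $i=0$. The stacks and $u$ are jointly stationary and ergodic under horizontal shifts. By \eqref{eq:fixed}, an infinite value of $u$ spreads along its level. Hence each level $y\ge1$ is either \emph{finite} (a.s.\ $u<\infty$ on all of it) or \emph{infinite} (a.s.\ $u=\infty$ on all of it). Let $p_y=\P(u(0,y)\ge1)$, and call the first $u(w)$ instructions at $w$ \emph{used}.

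Suppose that level $y$ is finite. Let $U_x$ be the number of used vertical instructions pointing to $(x,y)$. The recursion does not read the stack at $w$ while $u_k(w)=0$, so the event $\{u(w)\ge1\}$ is independent of that stack. Thus $\E U_x=(p_{y-1}+p_{y+1})/2$. Let $J_x$ be the number of used instructions from $(x,y)$ to $(x+1,y)$, minus the number in the opposite direction. By \eqref{eq:fixed}, as many used instructions enter each site as leave it, so
\begin{equation}\label{eq:flux}
J_m-J_0=\sum_{x=1}^m\big(U_x-\one_{\{u(x,y)\ge1\}}\big).
\end{equation}
The sequence $J$ is finite and stationary, so these sums are tight. The ergodic theorem then forces $p_y=(p_{y-1}+p_{y+1})/2$.

An infinite level has $p_y=1\ge(p_{y-1}+p_{y+1})/2$. So $(p_y)_{y\ge0}$ is concave and nonnegative, and hence nondecreasing. Since $p_0=1$, almost surely $u\ge1$ everywhere. On a finite level the $U_x$ would now be independent $\mathrm{Bin}(2,\frac12)$ variables, and by the central limit theorem the sums \eqref{eq:flux} would not be tight. Hence no level is finite.
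\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The total number $v(z)$ of visits by the BERW to $z$ satisfies $v(z)\ge\sum_{w\sim z}N_{w,z}(v(w))$. If $v=\infty$ at one site of level $i$, it follows that $v=\infty$ on the whole level, and then by induction that $v\ge u_k$ for every $k$. By Lemma \ref{lem:infinite}, $v=\infty$ above level $i$ almost surely on this event. By reflection the same holds below level $i$. There are countably many levels, so the theorem follows.
\end{proof}

\section{Upper bound on the range}\label{sec:upper}

For $a\ge1$ we use the even, nonnegative function
\[
f(x,y)=\tfrac12\log\big((1+|x|/a)^2+y^2\big),
\]
which vanishes at the origin. The stretch by $a$ divides the horizontal term of \eqref{eq:identity} by $a$, at the price of multiplying the quadratic form by $a$.

\begin{lemma}\label{lem:log}
For every $y\in\Z$ and every finite $A\subset\Z^2$,
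\[
\sum_{x\in\Z}|\Delta_1f(x,y)|\le\frac6{a(1+|y|)}
\qquad\text{and}\qquad
Q_f(A)\le7a\,\#A.
\]
\end{lemma}

\begin{proof}
We have $f(x,y)=g(1+|x|/a)$, where $g(s)=\Re\log(s+iy)$ satisfies $|g'(s)|\le2/(s+|y|)$ and $|g''(s)|\le2/(s+|y|)^2$. With $b=a(1+|y|)\ge1$, this gives $|\Delta_1f(0,y)|\le2/b$, and $|\Delta_1f(x,y)|\le(b+|x|-1)^{-2}$ for $x\ne0$. Summing over $x$ proves the first bound.

For the second, recall that $\log w=\int_0^\infty(e^{-\eta}-e^{-w\eta})\,d\eta/\eta$ when $\Re w>0$. Hence
\[
\Delta_2f(x,y)=\int_0^\infty e^{-\eta}\,\frac{1-\cos\eta}{\eta}\,e^{-\eta|x|/a}\cos(\eta y)\,d\eta.
\]
Writing $v_x(\eta)=\sum_{y:(x,y)\in A}e^{i\eta y}$, we get
\[
Q_f(A)=\int_0^\infty e^{-\eta}\,\frac{1-\cos\eta}{\eta}\sum_{x,x'}e^{-\eta|x-x'|/a}\,\Re(v_x\overline{v_{x'}})\,d\eta.
\]
Since $2|v_xv_{x'}|\le|v_x|^2+|v_{x'}|^2$, the double sum is at most $(1+2a/\eta)\sum_x|v_x|^2$. Also $0\le1-\cos\eta\le\eta^2/2$, and $\sum_x|v_x|^2$ has integral $2\pi\,\#A$ over each period. As $(1+\eta)e^{-\eta}$ is decreasing,
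\begin{align*}
Q_f(A)&\le a\int_0^\infty(1+\eta)e^{-\eta}\sum_x|v_x|^2\,d\eta\\
&\le2\pi a\,\#A\sum_{k\ge0}(1+2\pi k)e^{-2\pi k}\le7a\,\#A.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(i)]
Take $a=\frac1{32}\log n$. We may assume that $n$ is so large that $a\ge1$. Apply \eqref{eq:identity} with $\tau=n$.

We have $f\ge\frac14\log n=8a$ outside the box $\{|x|\le an^{1/4},\ |y|\le n^{1/4}\}$, which has at most $9a\sqrt n$ sites. By Lemma \ref{lem:log}, each horizontal time contributes at most $\sum_{|y|\le n}6/(a(1+|y|))\le C$. The last term of \eqref{eq:identity} is at most $4a\E R_n$, because $f(e_2)\le1$. Thus
\[
8a\big(\E R_n-9a\sqrt n\big)\le Cn+4a\E R_n,
\]
and so $\E R_n\le Cn/\log n$.
\end{proof}

\section{Lower bound on the range}

\subsection{Proof of Theorem \ref{thm:range}(ii)}\label{sec:twothirds}

The identity shows that, as long as no level holds more than $\ell$ visited sites, a new site costs at most $\ell+1$ steps on average.

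\begin{lemma}\label{lem:time}
Let $n,r,\ell\ge2$ be integers. Let $\tau$ be the minimum of $n$ and the first time $t$ at which $\cR_t$ has more than $r$ sites in all, or more than $\ell$ sites in one level. Then $\E\tau\le(\ell+1)r$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:identity} to
\[
f(x,y)=1-\rho^{|x|}\one_{\{y=0\}},\qquad \rho=1-1/\ell.
\]
Since $f\le1$ and $f(0)=0$, the left side is at most $\E R_{\tau-1}$.

The function $\Delta_1f$ vanishes off level $0$. It equals $1/\ell$ at the origin and $-\rho^{|x|-1}/(2\ell^2)$ at $(x,0)$ for $x\ne0$. So each of the $\tau-R_{\tau-1}$ horizontal times before $\tau$ contributes at least $1/\ell-\ell/(2\ell^2)=1/(2\ell)$.

Next, $\Delta_2f(x,y)=\rho^{|x|}\big(\one_{\{y=0\}}-\frac12\one_{\{|y|=1\}}\big)$ has Fourier transform
\[
\frac{1-\rho^2}{|1-\rho e^{i\xi}|^2}\,(1-\cos\eta)\ge0,
\]
so $Q_f\ge0$. As $f(e_2)=1$, we conclude that
\[
\E R_{\tau-1}\ge\frac{\E[\tau-R_{\tau-1}]}{2\ell}+\frac{\E R_{\tau-1}}2 .
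\]
That is, $\E\tau\le(\ell+1)\E R_{\tau-1}\le(\ell+1)r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(ii)]
Exactly one vertical step separates consecutive discoveries of new sites. The levels of the first $r$ sites discovered therefore form a simple random walk $S_0,\dots,S_{r-1}$. An excursion of simple random walk lasts longer than $r$ with probability at least $c/\sqrt r$. For more than $\ell$ of these sites to lie in level $y$, the first $\ell$ excursions of $S$ from $y$ must all last at most $r$, which has probability at most $e^{-c\ell/\sqrt r}$. If this happens for no level $|y|<r$, and $R_n\le r$, then $\tau=n$. Lemma \ref{lem:time} and Markov's inequality now give
\[
\P(R_n\le r)\le\frac{(\ell+1)r}n+2re^{-c\ell/\sqrt r}.
\]
With $r=\lceil2n^{2/3}/\log^2n\rceil$ and $\ell=\lceil c^{-1}\sqrt r\log n\rceil$, the right side is $O(\log^{-2}n)$. This is summable along $n=2^k$. The Borel--Cantelli lemma and the monotonicity of $R_n$ finish the proof.
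\end{proof}

This completes the proof of \eqref{eq:AHR}.

\subsection{Proof of Theorem \ref{thm:exponent}}\label{sec:exponent}

The horizontal and vertical occupation measures satisfy a linear equation up to martingale errors, and their inner product is the number of horizontal steps. We bound this inner product in Fourier space, much as in proofs of the div--curl lemma \cite{Murat}. For the three-dimensional walk, Peres and Qin \cite{PQ} also combine an occupation identity with Fourier inversion, working one column at a time.

Let $\tau=n\wedge\inf\{t:R_t>r\}$. Let $h$ be the number of horizontal times before $\tau$, and put $m=\E h$. We shall show that
\begin{equation}\label{eq:goal}
m\le Cr\log^3n.
\end{equation}
Since $\tau\le h+r$, and $\tau=n$ when $R_n\le r$, the first claim of the theorem then follows from Markov's inequality. Taking $r=cn/\log^3n$ gives the second. For the third, take $r=n/\log^5n$, apply the Borel--Cantelli lemma along $n=2^k$, and recall that $R_n\le n+1$.

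\paragraph{Step 1.}
Let $H(z)$ and $V(z)$ count the horizontal and vertical times $t<\tau$ with $Z_t=z$. Let $F(z)$ and $G(z)$ be the sums of the signs of the corresponding horizontal and vertical steps. For $\theta=(\xi,\eta)$ write $\hat H(\theta)=\sum_zH(z)e^{i\theta\cdot z}$, and similarly for other functions. Below, $\int$ denotes the average over $\theta\in[-\pi,\pi]^2$.

Since $V$ is the indicator of $\cR_{\tau-1}$, Parseval's identity and the orthogonality of martingale increments give
\begin{equation}\label{eq:moments}
\int\hat H\overline{\hat V}=h,\qquad \int|\hat V|^2\le r,\qquad
\E|\hat F(\theta)|^2=m,\qquad \E|\hat G(\theta)|^2\le r.
\end{equation}
Put $p=1-\cos\xi$ and $q=1-\cos\eta$. Summing the increments of $e^{i\theta\cdot Z_t}$ over $t<\tau$ yields
\begin{equation}\label{eq:fourier}
p\hat H+q\hat V=1-e^{i\theta\cdot Z_\tau}+i\hat F\sin\xi+i\hat G\sin\eta.
\end{equation}
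For $a>0$ let $K=a^2p+q+1/n$ and $\delta=\int K^{-1}$. Then
\[
\delta\le C\int_{-\pi}^{\pi}\int_{-\infty}^{\infty}\frac{d\xi\,d\eta}{a^2\xi^2+\eta^2+1/n}\le\frac{C\log n}a.
\]
Taking $a$ to be a large constant times $\log^2n$, we thus have
\begin{equation}\label{eq:delta}
\delta\le\frac1{192\log n}\qquad\text{and}\qquad a^2\delta\le C\log^3n.
\end{equation}

\paragraph{Step 2.}
Multiply \eqref{eq:fourier} by the conjugate of $\hat H+a^2\hat V$ and take real parts. The left side becomes
\[
p|\hat H|^2+a^2q|\hat V|^2+(K-1/n)\Re\big(\hat H\overline{\hat V}\big).
\]
Note that $|\hat H|\le h$ and $|\hat V|\le r\le n$, so $|\hat H\hat V|/n\le h$. On the right side, $1-e^{i\theta\cdot Z_\tau}$ contributes at most $2h+2a^2r$. Since $\sin^2\xi\le2p\le2K/a^2$ and $\sin^2\eta\le2q$, three of the other four products satisfy
\begin{align*}
|\hat F\hat H\sin\xi|&\le p|\hat H|^2+\tfrac12|\hat F|^2,\\
a^2|\hat G\hat V\sin\eta|&\le a^2q|\hat V|^2+\tfrac12a^2|\hat G|^2,\\
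a^2|\hat F\hat V\sin\xi|&\le2a^2\delta K|\hat V|^2+\tfrac1{4\delta}|\hat F|^2.
\end{align*}
Therefore
\begin{align*}
K\Re\big(\hat H\overline{\hat V}\big)\le{}&3h+2a^2r+\big(\tfrac12+\tfrac1{4\delta}\big)|\hat F|^2+\tfrac12a^2|\hat G|^2\\
&+2a^2\delta K|\hat V|^2+\Re\big(i\hat G\overline{\hat H}\sin\eta\big).
\end{align*}
Let $T$ be the real function on $\Z^2$ with $\hat T=i\sin\eta/K$, and let $M=T*G$. Divide the last inequality by $K$, integrate, and take expectations. By \eqref{eq:moments} and $\delta\le1/16$,
\begin{equation}\label{eq:almost}
m\le\tfrac12m+5a^2\delta r+\E\sum_zH(z)M(z).
\end{equation}

\paragraph{Step 3.}
For fixed $z$,
\[
M(z)=\sum_{\substack{t<\tau\\ t\text{ vertical}}}T(z-Z_t)(Y_{t+1}-Y_t)
\]
is a sum of fair signs with predictable coefficients. Vertical steps start from distinct sites, so the squares of the coefficients always sum to at most
\[
\sum_wT(w)^2=\int\frac{\sin^2\eta}{K^2}\le2\delta.
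\]
The exponential supermartingale obtained from $\cosh s\le e^{s^2/2}$ gives $\E e^{\lambda M(z)}\le e^{\lambda^2\delta}$. With $\lambda=1/(8\delta)$ and \eqref{eq:delta}, this shows that
\[
\P\big(M(z)>\tfrac14\big)\le e^{-1/(64\delta)}\le n^{-3}.
\]
So, except with probability at most $4/n$, we have $M\le\frac14$ on the box $(-n,n)^2$, which contains the support of $H$. Moreover $h\le n$ always, and $|M|\le r$ because $|T|\le1$. Hence
\[
\E\sum_zH(z)M(z)\le\tfrac14m+4r.
\]
Inserting this in \eqref{eq:almost} gives $m\le(20a^2\delta+16)r$. By \eqref{eq:delta}, this proves \eqref{eq:goal}.\qed

\end{document}
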